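\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rdet}{R^{\mathrm{det}}}
\newcommand{\Rrand}{R^{\mathrm{rand}}}

\title{The Optimal Tradeoff Between Utilization and Service Levels\\ under Binary Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A provider divides one resource among $N$ users, and a service level agreement (SLA) entitles user $i$ to a share $\beta(i)$. Loads are adversarial, and the provider sees only which queues are empty. Perez-Salazar, Menache, Singh and Toriello introduced this model. Over $T$ steps, their algorithm has regret $O(N^{1/3}T^{3/4})$ against the offline dynamic optimum and violates each SLA by $O(NT^{3/4}\log(NT))$. They also proved that deterministic algorithms have regret $\Omega(\sqrt T)$. We determine the optimal tradeoff between the two objectives. If each user may fall at most $p$ steps behind its SLA, the minimax regret is
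\[
\Theta\Big(\min\{T,\sqrt{T\log N}\}+\frac{T}{p+1}\sum_i\beta(i)\Big)
\]
for all $N\ge2$, $T$, $p$ and $\beta$, with or without randomization. For deterministic algorithms we also find the leading constant of each term; as $N$ and $T/\log N$ grow, the first term is asymptotic to $\sqrt{T\ln N}$. The upper bounds come from a simple deterministic algorithm that does not need to know $T$.
\end{abstract}

\section{Introduction}

A cloud provider that has promised each tenant a share of a machine would like to lend idle shares to busy tenants. This is easy when demand is visible. Often, however, the provider can tell only whether a tenant has work waiting, and not how much. A share that is returned too eagerly may then go unused, while a share that is returned too slowly breaks the promise.

Perez-Salazar, Menache, Singh and Toriello~\cite{PMST} formalized this problem and showed that a multiplicative weight algorithm meets both goals approximately. Their upper and lower bounds differ by polynomial factors in the horizon and in the number of users, and their lower bound does not involve the SLAs. We close these gaps and quantify how much utilization an SLA guarantee costs.

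\subsection{The Model}

We use the model of~\cite{PMST}. There are $N\ge2$ users, with SLAs $\beta(i)\ge0$ satisfying $\sum_i\beta(i)\le1$. For a nonnegative vector $x$ and a set $S\subseteq[N]$, write $x(S)=\sum_{i\in S}x(i)$ and $|x|=x([N])$. The queues start at $Q_1=0$. Each step $t=1,\dots,T$ has three parts.
\begin{enumerate}
\item \textbf{Feedback:} The algorithm learns the set $A_t=\{i:Q_t(i)>0\}$ of \emph{active} users.
\item \textbf{Decision:} It picks an allocation $h_t\ge0$ with $|h_t|\le1$.
\item \textbf{Update:} A hidden load $L_t\ge0$ arrives. User $i$ does work $w_t(i)=\min\{h_t(i),Q_t(i)+L_t(i)\}$, and $Q_{t+1}=Q_t+L_t-w_t$.
\end{enumerate}
Let $\Lambda_t=\sum_{\tau\le t}L_\tau$ and $W_t=\sum_{\tau\le t}w_\tau$. There are two objectives.
\begin{enumerate}
\item \textbf{Work Maximization.} Let $\OPT_t(c)$ be the largest total work that an offline policy with capacity $c$ can do in the first $t$ steps, and let $\OPT_t=\OPT_t(1)$. The \emph{regret} at time $t$ is $\OPT_t-|W_t|$.
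\item \textbf{SLA Satisfaction.} Let $W_t^\beta$ be the cumulative work under the static allocation $\beta$. For an integer $p\ge0$, an algorithm has \emph{lag $p$} if $W_t(i)\ge W^\beta_t(i)-\beta(i)p$ for all loads, all $i$ and all $t\le T$.
\end{enumerate}
For a randomized algorithm, the loads are fixed in advance and $W_t$ is replaced by its expectation in both definitions. We write $\Rdet(T,p)$ and $\Rrand(T,p)$ for the infimum of the worst-case regret at time $T$ over deterministic and randomized algorithms with lag $p$. These algorithms may know $T$. The SLAs enter our bounds through
\[
\sigma=|\beta|-\min_i\beta(i),\qquad\text{which satisfies } |\beta|/2\le\sigma\le|\beta|.
\]

\begin{example}
Let $\beta=(1/2,1/2)$. Suppose that user $1$ has an enormous backlog and user $2$ has just become active. If user $2$ holds a large job, lag $p$ forces its allocation up to a constant within $O(p)$ steps. If it holds only a trickle of work, nearly all of that allocation is lost. The two cases look the same until the loss occurs, so an adversary can cause a constant loss every $O(p)$ steps.
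\end{example}

\subsection{Our Results and Contributions}

Theorem~1 of~\cite{PMST} assumes $\varepsilon\le1/10$ and $\beta(i)\ge2\varepsilon/N$ for all $i$, and guarantees
\begin{align*}
|W_T|&\ge(1-\varepsilon)\OPT_T-O\big(N\varepsilon^{-2}\log(N/\varepsilon)\big),\\
W_t(i)&\ge(1-2\varepsilon)W_t^\beta(i)-\beta(i)\cdot O\big(N^2\varepsilon^{-3}\log(N/\varepsilon)\big).
\end{align*}
Our first result improves both additive terms. It also removes the factor $1-2\varepsilon$ and the assumption on $\beta$, so best-effort users with $\beta(i)=0$ are allowed.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1$ and all SLAs, Algorithm~1 with suitable parameters has the following guarantees for all loads and all times $t$.
\begin{enumerate}
\item \textbf{Work Maximization.}
\[
|W_t|\ \ge\ \OPT_t(1-\varepsilon)-\frac{10(\ln N+4)}{\varepsilon}\ \ge\ (1-\varepsilon)\OPT_t-\frac{10(\ln N+4)}{\varepsilon}.
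\]
\item \textbf{SLA Satisfaction.} With $p=\lceil1/\varepsilon\rceil$, every user $i$ satisfies
\[
W_t(i)\ge W_t^\beta(i)-\beta(i)p\qquad\text{and, if $t+p\le T$,}\qquad W_{t+p}(i)\ge W_t^\beta(i).
\]
\end{enumerate}
\end{theorem}

Our main result determines the whole tradeoff.

\begin{theorem}\label{thm:minimax}
For all $N\ge2$, $T\ge1$, $p\ge0$ and all SLAs, both $\Rdet(T,p)$ and $\Rrand(T,p)$ are within absolute constant factors of
\[
\min\{T,\sqrt{T\ln N}\}+\frac{\sigma T}{p+1}.
\]
\end{theorem}

The first term is the cost of the limited feedback, and the second is the cost of the SLAs. For deterministic algorithms we identify the constant in each.

\begin{theorem}\label{thm:constants}
For all $N\ge 2$, $T\ge1$, $p\ge0$ and all SLAs,
\[
\frac{\sigma T}{2p+1}-1\ \le\ \Rdet(T,p)\ \le\ \frac{\sigma T}{2p+1}+O(\sqrt{T\log N}).
\]
As $N\to\infty$ and $T/\ln N\to\infty$, uniformly in $p$ and $\beta$,
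\[
(1-o(1))\sqrt{T\ln N}\ \le\ \Rdet(T,p)\ \le\ (1+o(1))\sqrt{T\ln N}+\frac{\sigma T}{2p+1}.
\]
\end{theorem}

If the lag is allowed to grow with time, the optimal regret is attained at all times at once.

\begin{corollary}\label{cor:anytime}
A single deterministic algorithm, with no knowledge of the horizon, has regret $O(\sqrt{t\log N})$ at every time $t$. Its regret is at most $(1+o(1))\sqrt{t\ln N}$ as $N,\,t/\ln N\to\infty$. After step $t$, the queue of each user $i$ exceeds its queue under the static allocation by at most $\beta(i)\lceil\sqrt t\,\rceil$.
\end{corollary}

The corresponding bounds in~\cite[Corollaries~1 and~2]{PMST} are $O(N^{1/3}T^{3/4})$ on the regret and $O(NT^{3/4}\log(NT))$ on the queue excess. Our lower bounds also show that the additive terms in Theorem~\ref{thm:main} have the right order.

\begin{corollary}\label{cor:optimal}
Let $\varepsilon>0$ be below a suitable absolute constant. Suppose that for every $T$ some randomized algorithm guarantees $\E|W_T|\ge(1-\varepsilon)\OPT_T-D$, where $D$ does not depend on $T$. Then $D=\Omega(\varepsilon^{-1}\log N)$. If these algorithms have lag $p$, then $p+1=\Omega(\sigma/\varepsilon)$.
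\end{corollary}

Our algorithm treats the two objectives separately. Each user has a reserve that grows linearly while the user stays active. The rest of the resource goes to \emph{pools} of users that have been continuously active. As long as a pool is nonempty, it wastes only $O(\log N)$ in total. When a pool runs out, we learn that the total backlog was recently small, so the algorithm has made up for nearly all of its earlier waste.

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:analysis} proves the upper bounds. The lower bounds are proved in Appendices~\ref{app:rand} and~\ref{app:det}.

\subsection{Related Work}

The closest work is~\cite{PMST}, and we know of no later improvement of its bounds. Besides the results quoted above, it gives regret $O(T^{2/3}\log T)$ for fixed $N$ when $\varepsilon$ is tuned for work alone, and a lower bound of $\Omega(\sqrt T)$ for deterministic algorithms. It also gives a greedy algorithm with regret $O(\sqrt{NT})$ and no SLA guarantee. That algorithm serves a batch of active users until all of them have emptied, and it is the starting point for our pools. From~\cite{PMST} we also take the formula for the offline optimum, the idea of counting waste only after the last time the algorithm was nearly caught up, and the adversary's device of keeping a queue barely nonempty.

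Several ingredients have counterparts in online learning and networking. The logarithmic potential of a pool is that of the halving algorithm~\cite{Lit,CL}. Running copies of an algorithm from different starting times is standard for adaptive regret~\cite{HS}, and our rule for merging similar pools resembles smooth histograms~\cite{BO}. The reserves use additive increase, as in congestion control~\cite{CJ}, and the resulting service guarantee is of the latency-rate type~\cite{SV}.

Related tradeoffs arise in other models. Even-Dar et al.~\cite{EKMW} study the tension between regret to the best expert and regret to a fixed mixture of experts. Chlebus, Kowalski and Rokicki~\cite{CKR} show that stability and fairness conflict on a fully loaded multiple access channel. Cup games concern backlog under adversarial arrivals when queue lengths are visible exactly~\cite{BFK} or approximately~\cite{JKL}.

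\section{Algorithm}\label{sec:alg}

\subsection{Preliminaries}

We measure sets of users with the probability distribution
\[
\pi(i)=\frac{\beta(i)}2+\frac{1-|\beta|/2}{N},\qquad\text{which satisfies}\qquad \pi(i)\ge\frac1{2N}\quad\text{and}\quad\beta(i)\le2\pi(i).
\]
The algorithm has three parameters: the number of pools $K\ge2$, integer lags $0\le p_1\le p_2\le\cdots$, and integer epoch lengths $1\le m_1\le m_2\le\cdots$. Time is divided into consecutive \emph{epochs}, and epoch $j$ has $m_j$ steps. Put
\[
\rho_t=\frac1{2p_t+1},\qquad a=\frac{\ln(2N)}K+\ln K+1,\qquad d=\frac{K+7}2 .
\]

\subsection{The Nested Pool Algorithm}

The state consists of reserves $r(i)\in[0,\beta(i)]$ and pools $P_1\subseteq\dots\subseteq P_K\subseteq[N]$, listed from oldest to youngest.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: Nested Pools.} Start with $r=0$ and all pools empty. At step $t$:
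\begin{enumerate}
\item \emph{Prune.} Replace each $P_k$ by $P_k\cap A_t$. Set $r(i)\gets0$ for all $i\notin A_t$.
\item \emph{Reset.} If $P_1=\emptyset$, set every pool to $[N]$.
\item \emph{Shift.} If $t$ begins an epoch, set $(P_1,\dots,P_K)\gets(P_2,\dots,P_K,[N])$.
\item \emph{Merge.} While some $k<K$ has $P_k\ne P_{k+1}$ and $\pi(P_k)>\pi(P_{k+1})/K$, replace every pool equal to $P_k$ by $P_{k+1}$.
\item \emph{Ramp.} Set $r(i)\gets\min\{\beta(i),\,r(i)+\rho_t\beta(i)\}$ for all $i$.
\item \emph{Allocate.} Set
\[
h_t(i)=r(i)+\frac{1-|r|}{K}\sum_{k:\,i\in P_k}\frac{\pi(i)}{\pi(P_k)}.
\]
\end{enumerate}
\end{minipage}}
\end{center}

Every operation keeps the pools nested. Each merge reduces the number of distinct pools, so the loop terminates. At allocation time all pools are nonempty and $|h_t|=1$. A reset always occurs at step $1$. Unless stated otherwise, the state \emph{at step $t$} means the state at allocation time.

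\section{Analysis}\label{sec:analysis}

We derive all of the upper bounds from the following two guarantees.

\begin{theorem}\label{thm:work}
For all loads and all $t$, Algorithm~1 satisfies the following.
\begin{enumerate}
\item[(a)] If $m_j=\lceil ja/d\rceil$ for all $j$, then
\[
\OPT_t-|W_t|\le\sigma\sum_{\tau\le t}\rho_\tau+\sqrt{2adt}+(3K+2)a+d.
\]
\item[(b)] If $0<\varepsilon<1$, $\rho_1\le\varepsilon/2$ and $m_j=\lceil2a/\varepsilon\rceil$ for all $j$, then
\[
\OPT_t(1-\varepsilon)-|W_t|\le 2ad/\varepsilon+(3K+2)a+d.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sla}
Fix a user $i$, and let $W'_t(i)$ be its cumulative work under any allocations with $h'_\tau(i)\le\beta(i)$ for all $\tau$. Algorithm~1 satisfies $W_t(i)\ge W'_t(i)-\beta(i)p_t$ for all $t$. If all the lags equal $p$, then also $W_{t+p}(i)\ge W'_t(i)$ whenever $t+p\le T$.
\end{theorem}

To obtain Theorem~\ref{thm:main}, use part (b) with $K=2$ and $p_t=\lceil1/\varepsilon\rceil$. Then $d=9/2\le2a$ and $a\le\frac12\ln N+2.04$, so the bound is at most $19a/\varepsilon\le10(\ln N+4)/\varepsilon$. The inequality $\OPT_t(1-\varepsilon)\ge(1-\varepsilon)\OPT_t$ follows from~\eqref{eq:opt} below.

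For the other results, use part (a) with $K=\lceil\sqrt{\ln(2N)}\,\rceil\ge2$. Then $2ad=\ln N+O(K\ln K)$, which is $O(\ln N)$ for all $N\ge 2$ and $(1+o(1))\ln N$ as $N\to\infty$. Moreover, $(3K+2)a+d=O(\ln N)$. When $t<\ln N$ we use the trivial bound $t$ on the regret instead. Taking $p_t=p$ gives the upper bounds in Theorems~\ref{thm:minimax} and~\ref{thm:constants}. Taking $p_t=\lceil\sqrt t\,\rceil$, so that $\sum_{\tau\le t}\rho_\tau\le\sqrt t$, gives Corollary~\ref{cor:anytime}.

\subsection{The Offline Formulation}

By~\cite[Proposition~2]{PMST}, for $0<c\le1$,
\begin{equation}\label{eq:opt}
\OPT_t(c)=\min_{0\le s\le t}\big\{|\Lambda_s|+c(t-s)\big\}.
\end{equation}
Indeed, each term is an upper bound, and a policy that never idles while work is waiting attains the term of its last step below capacity (or $s=0$). In particular, $\OPT_T=T$ whenever $|\Lambda_s|\ge s$ for all $s\le T$.

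Call $u_\tau=1-|w_\tau|$ the \emph{waste} at step $\tau$. For $1\le s\le t$ we have $|W_t|=|\Lambda_{s-1}|-|Q_s|+\sum_{\tau=s}^t(1-u_\tau)$. Hence, for $0\le\varepsilon<1$,
\begin{equation}\label{eq:regret}
\OPT_t(1-\varepsilon)-|W_t|\ \le\ |Q_s|+\sum_{\tau=s}^t(u_\tau-\varepsilon).
\end{equation}

\subsection{Work Maximization}

The first lemma bounds the waste between resets. The second shows that a reset certifies a small backlog in the recent past.

\begin{lemma}\label{lem:waste}
Suppose that no reset occurs at steps $s+1,\dots,t$, and that $[s,t]$ meets $n$ epochs. Then
\[
\sum_{\tau=s}^tu_\tau\le\sigma\sum_{\tau=s}^t\rho_\tau+(n+K)a.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of distinct pools, and define
\[
\Phi=|r|+\frac1K\sum_{k=1}^K\ln\big(2N\pi(P_k)\big)+(\nu-1)\ln K.
\]
While the pools are nonempty, $0\le\Phi\le1+\ln(2N)+(K-1)\ln K\le Ka-1$. We follow $\Phi$ from step $s$ to step $t$.

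\emph{Pruning.} Let $s\le\tau<t$ and $B=[N]\setminus A_{\tau+1}$. Users outside $B$ consume their whole allocation at step $\tau$. With $z_k=\pi(P_k\cap B)/\pi(P_k)<1$, it follows that
\[
u_\tau\le h_\tau(B)\le r(B)+\frac1K\sum_kz_k\le r(B)+\frac1K\sum_k\ln\frac1{1-z_k}.
\]
Pruning does not increase $\nu$. So the pruning at step $\tau+1$ decreases $\Phi$ by at least $u_\tau$.

\emph{Shifting.} A shift increases the second term of $\Phi$ by at most $\ln(2N)/K$ and the third by at most $\ln K$. There are fewer than $n$ shifts.

\emph{Merging.} A merge multiplies each $\pi(P_k)$ by less than $K$ and decreases $\nu$ by one. It therefore does not increase $\Phi$.

\emph{Ramping.} Let $I$ be a nonempty intersection of $[s+1,t]$ with an epoch. Put $\rho(I)=\sum_{\tau\in I}\rho_\tau$ and $b=\min_i\beta(i)$. Choose a user $i$ that lies in $P_K$ at the last step of $I$. After the first step of $I$, the pool $P_K$ changes only by pruning, so $i$ stays active and $r(i)$ is not set to zero. The total increase of $r(i)$ during $I$ is thus at most
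\[
\beta(i)\min\{1,\rho(I)\}\le b+(\beta(i)-b)\rho(I).
\]
Every other user $i'$ contributes at most $\beta(i')\rho(I)$. Hence ramping during $I$ increases $\Phi$ by at most $1+\sigma\rho(I)$.

Altogether, $\sum_{\tau=s}^{t-1}u_\tau\le(Ka-1)+na+\sigma\sum_{\tau=s}^t\rho_\tau$. Finally, $u_t\le1$.
\end{proof}

\begin{lemma}\label{lem:reset}
Suppose that step $t\ge1$ lies in epoch $j$ and that a reset occurs at step $t+1$. Then there is $s\le t$ such that no reset occurs at steps $s+1,\dots,t$, the interval $[s,t]$ meets at most $K$ epochs, and $|Q_s|\le d\,m_j$.
\end{lemma}

\begin{proof}
Call the pool in position $k$ \emph{separated} if $k=K$ or $P_k\ne P_{k+1}$. At step $t$, take the highest position whose pool equals $P_1$. This pool is separated.

Follow this pool backward in time, moving up one position across each shift. Stop at the most recent step $s$ at which it was set to $[N]$ by a reset or created by a shift. A reset replaces all pools, so there is none at steps $s+1,\dots,t$. Two adjacent equal pools remain equal under pruning, shifting and merging, and a pool that is overwritten in a merge becomes equal to its successor. Since our pool is separated at step $t$, it was therefore separated at every step of $[s,t]$ and was never overwritten in a merge. Its values $V_s,\dots,V_t$ thus satisfy
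\[
V_s=[N],\qquad V_{\tau+1}=V_\tau\cap A_{\tau+1},\qquad V_t\cap A_{t+1}=\emptyset.
\]
A user leaves the pool only when its queue is empty. By then it has been allocated at least $Q_s(i)$ since step $s$. Every user eventually leaves, so $|Q_s|\le\sum_{\tau=s}^th_\tau(V_\tau)$.

Suppose that the pool has position $k<K$ at step $\tau$. It is separated and no merge applies, so $\pi(V_\tau)\le\pi(P_{k'})/K$ for all $k'>k$. In particular, $r(V_\tau)\le2\pi(V_\tau)\le2/K$. Therefore
\[
h_\tau(V_\tau)\le\frac2K+\frac kK+\frac{K-k}{K^2}\le\frac{k+3}K.
\]
The bound $(k+3)/K$ holds trivially for $k=K$. The position drops by one whenever a new epoch begins. Hence $[s,t]$ meets at most $K$ epochs, and each position is held for at most $m_j$ steps. We conclude that $|Q_s|\le m_j\sum_{k=1}^K(k+3)/K=d\,m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:work}]
Let $t_0+1\le t$ be the last step with a reset. If $t_0\ge1$, let $j$ be the epoch of $t_0$ and take $s$ from Lemma~\ref{lem:reset} applied to $t_0$. If $t_0=0$, take $s=j=1$. Let $n$ be the number of epochs that meet $[t_0+1,t]$. Apply Lemma~\ref{lem:waste} to $[s,t_0]$, if it is nonempty, and to $[t_0+1,t]$. By~\eqref{eq:regret},
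\begin{equation}\label{eq:master}
\OPT_t(1-\varepsilon)-|W_t|\le d\,m_j+(n+3K)a+\sum_{\tau=s}^t(\sigma\rho_\tau-\varepsilon).
\end{equation}

For (a), set $\varepsilon=0$ and let $J$ be the epoch of $t$. Then $d\,m_j\le ja+d$ and $n\le J-j+1$, so the first two terms of~\eqref{eq:master} sum to at most $(J+1+3K)a+d$. Also $t\ge\sum_{j'<J}j'a/d\ge a(J-1)^2/(2d)$, which gives $Ja\le a+\sqrt{2adt}$.

For (b), we have $d\,m_j\le2ad/\varepsilon+d$. Since $n\le(t-t_0)/m_1+2$, we also have $na\le\frac\varepsilon2(t-s+1)+2a$. The last sum in~\eqref{eq:master} is at most $-\frac\varepsilon2(t-s+1)$, and the result follows.
\end{proof}

\subsection{SLA Satisfaction}

\begin{proof}[Proof of Theorem~\ref{thm:sla}]
Let $s\le t+1$ be the last time with $Q_s(i)=0$. At each step $\tau\in[s,t]$, user $i$ consumes its whole allocation. Its reserve is not set to zero after step $s$, so this allocation is at least $\beta(i)\min\{1,(\tau-s+1)\rho_t\}$. Since $\sum_{k\ge1}\max\{0,1-k\rho_t\}=p_t$,
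\begin{equation}\label{eq:service}
W_t(i)\ge\Lambda_{s-1}(i)+\beta(i)(t-s+1-p_t).
\end{equation}
On the other hand, $W'_t(i)\le\Lambda_{s-1}(i)+\beta(i)(t-s+1)$ for every $s\le t+1$. This proves the first statement.

For the second, use~\eqref{eq:service} at time $t+p$. If the corresponding $s$ is at most $t+1$, the same comparison applies. Otherwise $W_{t+p}(i)\ge\Lambda_{s-1}(i)\ge\Lambda_t(i)\ge W'_t(i)$.
\end{proof}

\subsection{Extension to Over-commitment}

For any nonzero $\beta\ge0$, including the over-committed case $|\beta|>1$, we may run Algorithm~1 with the shares $\beta/|\beta|$. Theorem~\ref{thm:main} then holds for these normalized SLAs. This improves the guarantees of~\cite[Theorems~5 and~6]{PMST} in the same way, again with no lower bound on the shares.

\section{Conclusion}

We have determined the minimax regret up to absolute constants for every number of users, horizon, lag and vector of SLAs. Randomization changes it by at most a constant factor. Some leading constants remain open. We have not found them for randomized algorithms, nor the coefficient of $\sqrt T$ for fixed $N$. When $N$ is large and the two terms of Theorem~\ref{thm:constants} are comparable, our deterministic bounds differ by a factor of up to $2+o(1)$.

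\appendix

\section{Lower Bounds for Randomized Algorithms}\label{app:rand}

In this appendix the loads are random and independent of the algorithm's coins. A lower bound on the expected regret then holds for some fixed load sequence. We call a single load a \emph{job}, and for accounting purposes each user serves its jobs in order of arrival.

For $x,\kappa>0$, let $\mathcal D(x,\kappa)$ be the distribution on $(0,\kappa]$ with $\Pr(X>y)=x/(x+y)$ for $0\le y<\kappa$. Its mean is $x\ln(1+\kappa/x)$. Define
\[
\psi_x(y)=\frac{y^2}{2(x+y)},
\]
which is increasing and convex for $y\ge0$. The next lemma says that fast progress on a job of unknown size forces the algorithm to overshoot its end.

\begin{lemma}\label{lem:overshoot}
Suppose that a user receives a job of size $X\sim\mathcal D(x,\kappa)$ at the start of a window of $m$ steps, and no other load in the window. Suppose that $X$ is independent of the coins and of all other loads up to the end of the window. If the expected work on this job in the window is $w$, then the user's expected unused allocation in the window is at least $m\,\psi_x(w/m)$.
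\end{lemma}

\begin{proof}
Condition on the coins and the other loads. Let $y_\tau$ be the work that would be done on the job in the first $\tau$ steps if its size were infinite, capped at $\kappa$. The user stays active until the job finishes. So the true run makes the same allocations as this hypothetical run, up to and including the step in which the job finishes. The work on the job is therefore $\min\{X,y_m\}$. If $y_{\tau-1}<X\le y_\tau$, then at least $y_\tau-X$ is unused at step $\tau$.

Fix $\tau$, and put $y=y_{\tau-1}$, $g=y_\tau-y$ and $e_\tau=gx/(x+y)$. The expected work on the job at step $\tau$ is at most $e_\tau$. The expected unused allocation is at least
\[
\int_0^g\Pr(y<X\le y+z)\,dz=\frac{x}{x+y}\int_0^g\frac{z\,dz}{x+y+z}\ge\frac{xg^2}{2(x+y)(x+y+g)}=\psi_x(e_\tau).
\]
Jensen's inequality, applied over $\tau$ and over the conditioning, completes the proof.
\end{proof}

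\subsection{The Cost of Limited Feedback}

\begin{proposition}\label{prop:randwork}
There is an absolute constant $c_0>0$ such that, for all $N\ge2$ and $T\ge1$, every randomized algorithm has expected regret at least $c_0\min\{T,\sqrt{T\ln N}\}$ on some input.
\end{proposition}

\begin{proof}
Let $M=\lceil\frac12\min\{T,\sqrt{T\ln N}\}\rceil$. Choose $x$ so that $\mathcal D(x,M)$ has mean $3M/(2N)$. This is possible because the mean takes every value in $(0,M)$. With $z=M/x$ we have $2N/3=z/\ln(1+z)\le1+z/2$. Thus $1+z\ge4N/3-1\ge\sqrt N$, and
\begin{equation}\label{eq:scale}
Nx=\frac{3M}{2\ln(1+z)}\le\frac{3M}{\ln N}.
\end{equation}

The input consists of independent phases. For each phase, draw independent $X_1,\dots,X_N\sim\mathcal D(x,M)$ and an independent uniform user $J$. At the first step of the phase, user $J$ receives a job of size $M$, and each $i\ne J$ receives a job of size $X_i$. The length of the phase is the sum of these sizes, rounded up. It exceeds $M$ and has mean at most $M+3M/2+1\le4M$. At step $M+1$ of the phase, add a load that makes the total load of the phase equal to its length.

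Then $|\Lambda_t|\ge t$ for all $t$, so the regret equals the total waste. Also, the total backlog at the start of a phase equals the waste so far.

\begin{claim}\label{cl:phase}
Condition on the coins and on the earlier phases. If a phase starts with total backlog at most $M/12$, then the expected waste in its first $M$ steps is at least $\min\{M,\ln N\}/228$.
\end{claim}

\begin{proof}
Let $Y_i\in[0,M]$ be the work done on the new job of user $i$ in these steps when $J=i$. It is a function of $(X_{i'})_{i'\ne i}$. Consider an auxiliary run of $M$ steps in which every user $i$ receives $X_i$. As in the proof of Lemma~\ref{lem:overshoot}, the work on job $i$ in that run is $\min\{X_i,Y_i\}\ge X_iY_i/M$. The total work is at most $M$, and $X_i$ is independent of $Y_i$. Hence
\[
M\ge\sum_i\frac{\E X_i\,\E Y_i}{M}=\frac32\,\E Y_J.
\]
So in the true run the job of $J$ receives at most $2M/3$ work in expectation.

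We may assume that the expected waste is at most $M/12$. The old backlog accounts for at most $M/12$ work. The expected work $w$ on the jobs of the users $i\ne J$ is therefore at least $M/6$. Apply Lemma~\ref{lem:overshoot} to each of these jobs, conditionally on $J$, and then use Jensen's inequality and~\eqref{eq:scale}. The expected waste is at least
\[
NM\,\psi_x\Big(\frac{w}{NM}\Big)\ge\frac{(M/6)^2}{2(NMx+M/6)}\ge\frac1{216/\ln N+12/M}\ge\frac{\min\{M,\ln N\}}{228}.\qedhere
\]
\end{proof}

Let $R$ be the expected regret. We may assume that $R\le M/48$, so the total waste exceeds $M/12$ with probability at most $1/4$. Let $k\le\lceil T/(32M)\rceil$. The first $k-1$ phases have expected total length at most $T/8$, and $T-M+1\ge T/2$. By Markov's inequality, the first $M$ steps of phase $k$ fit within the horizon with probability at least $3/4$. So with probability at least $1/2$ they fit and the hypothesis of Claim~\ref{cl:phase} holds. This event is determined by the coins and the earlier phases. Summing over $k$ gives
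\[
R\ge\frac{T}{64M}\cdot\frac{\min\{M,\ln N\}}{228}=\Omega\big(\min\{T,\sqrt{T\ln N}\}\big).\qedhere
\]
\end{proof}

\subsection{The Cost of the SLAs}

\begin{proposition}\label{prop:randsla}
$\Rrand(T,p)\ge\frac{\sigma}{12}\big\lfloor\frac{T}{6p+1}\big\rfloor$.
\end{proposition}

\begin{proof}
At step $1$, give load $T$ to a user $i_0$ with the smallest SLA. Then $\OPT_T=T$, so the regret is at least the total unused allocation. Divide time into blocks of $m=6p+1$ steps. At the start of each block, give each $i\ne i_0$ with $\beta(i)>0$ an independent job from $\mathcal D(\beta(i)m,\beta(i)m)$.

The static allocation finishes each of these jobs within its block. For an algorithm with lag $p$, the expected queue of $i$ at the end of a complete block is therefore at most $\beta(i)p$. So the expected work on that block's job within the block is at least $\beta(i)(m\ln2-p)\ge\beta(i)m/2$. By Lemma~\ref{lem:overshoot}, the expected unused allocation of $i$ in the block is at least $\beta(i)m/(8m+4)\ge\beta(i)/12$. Now sum over the users and the complete blocks.
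\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Proposition~\ref{prop:randwork} gives the first term, and in particular $\Rrand(T,p)=\Omega(1)$. Proposition~\ref{prop:randsla} then gives $\sigma T/(6p+1)\le12\Rrand(T,p)+1=O(\Rrand(T,p))$. Finally, $\Rdet\ge\Rrand$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The hypothesis bounds the regret by $\varepsilon T+D$. Apply Proposition~\ref{prop:randwork} with $T=\lceil c_0^2\ln N/(4\varepsilon^2)\rceil$, which is at least $\ln N$ when $\varepsilon\le c_0/2$. This gives $D\ge c_0^2\ln N/(4\varepsilon)-\varepsilon$. Letting $T\to\infty$ in Proposition~\ref{prop:randsla} gives $6p+1\ge\sigma/(12\varepsilon)$.
\end{proof}

\section{Sharp Lower Bounds for Deterministic Algorithms}\label{app:det}

The two propositions below are the lower bounds in Theorem~\ref{thm:constants}. Since the algorithm is deterministic, we may construct the loads after seeing its allocations, provided that they reproduce the feedback it was given.

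\subsection{The Cost of Limited Feedback}

\begin{proposition}\label{prop:detwork}
Let $0<\delta\le1/8$. If $N$ and $T/\ln N$ are large enough in terms of $\delta$, then every deterministic algorithm has regret at least $(1-7\delta)\sqrt{T\ln N}$ on some input.
\end{proposition}

Let $R$ be the worst-case regret of the algorithm. We may assume that $R\le\sqrt{T\ln N}$. Put
\[
\lambda=(1-4\delta)\ln N,\qquad\mu=\big\lceil\delta\sqrt{T\ln N}\,\big\rceil,\qquad\zeta=N^{-\delta}+\frac{2\lambda}{\delta\mu}.
\]
For large $N$ and $T/\ln N$ we have
\[
\ln N\ge1,\qquad\delta\mu\ge1,\qquad\lambda/\mu\le\delta,\qquad\mu\le2\delta\sqrt{T\ln N}\le T,\qquad\zeta\le\delta^2/24.
\]

\paragraph{The adversary.} We first generate the feedback at random, and afterwards find loads that produce it. At each step the adversary \emph{cuts} some users. Exactly these users are reported inactive at the next step. The \emph{nominal work} $\tilde w_t(i)$ is $0$ if $i$ is cut at step $t$, and $h_t(i)$ otherwise. Define
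\[
\tilde u_t=1-|\tilde w_t|,\qquad q_t=\mu+\sum_{\tau<t}\tilde u_\tau .
\]

The users are kept in a list, and cut users are moved to the back. Write $i'\preceq i$ if $i'=i$ or $i'$ is ahead of $i$. For $s\le t$, let $V_t(s)$ be the set of users that are not cut at steps $s,\dots,t-1$. It is an initial segment of the list at step $t$. The times $1,1+\mu,1+2\mu,\dots$ in $[1,T]$ are \emph{checkpoints}. A checkpoint $s$ is \emph{open} at time $t\ge s$ if
\[
\sum_{\tau=s}^{t-1}\tilde w_\tau(V_\tau(s))<q_s.
\]

After seeing $h_t$, the adversary \emph{marks} each user $i$ with $h_t(i)>0$ independently with probability
\[
\frac{\lambda}{q_t}\,h_t(\{i':i'\preceq i\}).
\]
A checkpoint $s$ \emph{fails} at step $t$ if it is open and all of $V_t(s)$ is marked. If some checkpoint fails, the first user in the list is \emph{spared}. All marked users that are not spared are cut. By induction, $V_t(s)\ne\emptyset$ whenever $s$ is open at time $t\le T+1$.

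\begin{claim}\label{cl:realize}
Every outcome satisfies $q_{T+1}\le R+\mu$.
\end{claim}

\begin{proof}
Let $\eta>0$ be smaller than every allocation $h_t(i)$ at which a cut occurs. For each user, split $[1,T]$ into segments by ending a segment at each step where that user is cut. At the first step of a segment that ends in a cut, release a load equal to the segment's nominal work plus $\eta$. At the first step of a final segment with no cut, release $T+1$. By induction on time, these loads reproduce the feedback and hence the allocations. The true work is the nominal work plus $\eta$ per cut.

Let $s$ be a checkpoint. If some user is never cut in $[s,T]$, then $|\Lambda_s|>T$. Otherwise $V_{T+1}(s)=\emptyset$, so $s$ is not open at time $T+1$, and $\sum_{\tau\ge s}\tilde w_\tau(V_\tau(s))\ge q_s$. This work, like all nominal work before step $s$, belongs to segments that start by step $s$. Therefore
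\[
|\Lambda_s|\ge\sum_{\tau<s}(1-\tilde u_\tau)+q_s=s-1+\mu.
\]
It follows that $|\Lambda_t|\ge t$ for every $t\le T$, so $\OPT_T=T$. The regret is thus at least $\sum_t\tilde u_t-NT\eta$. Let $\eta\to0$.
\end{proof}

\begin{claim}\label{cl:fail}
The expected number of steps at which a given checkpoint $s$ fails is at most $(1+2\lambda)\zeta$.
\end{claim}

\begin{proof}
Condition on the history before step $s$. Write $V_t=V_t(s)$ and $Z_t=\sum_{\tau=s}^th_\tau(V_\tau)$. Call a step $t\ge s$ \emph{early} if $Z_t\le(1+2\delta)q_s$. Whether a step is early is known before its marks are drawn. Since $V_t$ is an initial segment and $q_t\ge q_s$, each member of $V_t$ is marked with probability at most $z_t=\lambda h_t(V_t)/q_s\le\lambda/\mu\le\delta$.

\emph{Failure at an early step.} Let $n_t$ be the number of unmarked members of $V_t$, so that $n_t\le|V_{t+1}|$. A binomial variable $Y$ with parameters $n$ and $y>0$ satisfies
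\[
\E\frac1{Y+1}=\frac{1-(1-y)^{n+1}}{(n+1)y}\le\frac1{(n+1)y}.
\]
Hence $S_t=\frac1{n_t+1}\prod_{\tau=s}^t(1-z_\tau)$ is a nonnegative supermartingale started from $S_{s-1}=1/(N+1)$. For $0\le z\le\delta$ we have $1-z\ge e^{-(1+\delta)z}$. A failure at an early step $t$ has $n_t=0$, and so
\[
S_t\ge e^{-(1+\delta)(1+2\delta)\lambda}\ge N^{-(1-\delta)}.
\]
By the maximal inequality for nonnegative supermartingales, this happens with probability at most $N^{-\delta}$.

\emph{Failure at a later step.} In this case the allocation to the sets $V_t$ over the early steps exceeds $(1+2\delta)q_s-1\ge(1+\delta)q_s$. The checkpoint is still open, so more than $\delta q_s$ of this allocation went to marked users. The expected allocation to marked members of $V_t$ over the early steps is at most $(\lambda/\mu)\cdot2q_s$. By Markov's inequality, this case has probability at most $2\lambda/(\delta\mu)$.

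So $s$ fails at least once with probability at most $\zeta$. After its first failure, $V_t$ consists of a single user for as long as $s$ is open. During that time the user receives total allocation at most $q_s+1\le2q_s$. The conditional expected number of further failures is thus at most $2\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detwork}]
Let $v_t$ be $1$ minus the total allocation to unmarked users at step $t$. Given the past,
\[
\E v_t=1-|h_t|+\frac\lambda{q_t}\sum_{i'\preceq i}h_t(i')h_t(i)\ \ge\ 1-|h_t|+\frac{\lambda}{2q_t}|h_t|^2\ \ge\ \frac\lambda{2q_t},
\]
where the last inequality uses $\lambda\le q_t$. Hence $\E\sum_t2q_tv_t\ge\lambda T$.

We have $v_t=\tilde u_t$ unless a user is spared, in which case $v_t\le\tilde u_t+1$. There are at most $2T/\mu$ checkpoints. By Claim~\ref{cl:fail}, the expected number of steps with a spared user is at most $6\zeta T\ln N/\mu$. Also $2q_t\tilde u_t\le q_{t+1}^2-q_t^2$, and Claim~\ref{cl:realize} gives $q_t\le R+\mu\le2\sqrt{T\ln N}$ for all $t\le T+1$. Therefore
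\[
\lambda T\le(R+\mu)^2+4\sqrt{T\ln N}\cdot\frac{6\zeta T\ln N}{\mu}\le(R+\mu)^2+\delta T\ln N.
\]
Thus $(R+\mu)^2\ge(1-5\delta)T\ln N$, which gives $R\ge(1-7\delta)\sqrt{T\ln N}$.
\end{proof}

\subsection{The Cost of the SLAs}

\begin{proposition}
$\Rdet(T,p)\ge\frac{\sigma T}{2p+1}-1$.
\end{proposition}

\begin{proof}
Fix a deterministic algorithm with lag $p$, and let $k=2p+1$. At step $1$, give load $T$ to a user $i_0$ with the smallest SLA. The regret is then at least the total unused allocation. Choose $\eta>0$ smaller than every positive $\beta(i)/k$.

Each user $i\ne i_0$ with $\beta(i)>0$ goes through consecutive cycles, and each cycle begins with an empty queue. Suppose that $t$ is step number $n$ of the current cycle.
\begin{itemize}
\item If $h_t(i)<\beta(i)n/k$, release load $h_t(i)$, plus $\eta$ if $n=1$. The queue after the step is $\eta$.
\item Otherwise release nothing. The queue is then empty, and the cycle ends.
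\end{itemize}

We claim that no cycle survives its $k$th step. Suppose otherwise, and consider the first cycle of user $i$ that does. All loads of $i$ in its earlier cycles are at most $\beta(i)$. So at the start of this cycle, both the algorithm and the static allocation have an empty queue for $i$. Replace the first load of the cycle by $k+1$, and keep all other loads unchanged. The feedback during these $k$ steps is the same, so the algorithm does less than
\[
\sum_{n=1}^k\beta(i)\frac nk=\beta(i)(k-p)
\]
work for $i$ in them. The static allocation does $\beta(i)k$, which contradicts lag $p$.

Completed cycles therefore cover at least $T-k+1$ steps. A completed cycle of length $n$ leaves at least $\beta(i)n/k-\eta$ unused. Summing over cycles and users, the regret is at least $\sigma(T-k+1)/k-NT\eta$. Let $\eta\to0$ and use $\sigma\le1$.
\end{proof}

\end{document}
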